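\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{Ass}[thm]{Assumption}

\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Td}{\mathbb{T}^{d}}
\newcommand{\Rd}{\mathbb{R}^{d}}
\newcommand{\Pro}{\mathscr{P}(\Td)}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
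\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}

\begin{document}

\title[From interacting cells to Cahn-Hilliard systems]{Degenerate Cahn-Hilliard systems:\\ From interacting cells to the continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the degenerate Cahn-Hilliard system of cell-cell adhesion directly from $N$ cells interacting through an attractive-repulsive potential of range $\eps$. The limit holds in every dimension $d$, globally in time and for all $H^1$ initial densities, with $N$ polynomial in $1/\eps$. For deterministic cells, $N\gg\eps^{-d-4}$ is enough. With a noise which may vanish at an algebraic rate, every $N=\eps^{-p}$ with $p>d+2$ is admissible, and the exponent $d+2$ is optimal for the underlying $H^2$ estimate. The main tool is an entropy inequality for a fixed fraction of the cells.
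\end{abstract}

\maketitle

\section{Introduction}

\noindent Two populations of $N$ cells each move on the torus $\Td=\Rd/\Z^d$ according to
\begin{equation}\label{eq:particles}
\diff X_i^a=-\frac1N\sum_{b=1}^2\sum_{j=1}^N\nabla K_\eps^{ab}(X_i^a-X_j^b)\diff t+\sqrt{2\theta_N}\diff B_i^a,\qquad a=1,2,\quad i=1,\dots,N.
\end{equation}
The $B_i^a$ are independent Brownian motions and $\theta_N\ge0$, so the deterministic model $\theta_N=0$ is included. The matrix of potentials $K_\eps$ is the periodization of
$$
\eps^{-d-2}\,W(x/\eps)-\eps^{-d}\,R(x/\eps).
$$
We let $N\to\infty$, $\eps=\eps_N\to0$ and $\theta_N\to\theta\in[0,\infty)$ simultaneously. The aim is to show that the empirical measures
$$
\mu_N=(\mu_N^1,\mu_N^2),\qquad \mu_N^a=\frac1N\sum_{i=1}^N\delta_{X_i^a},
$$
approach a solution $u=(u^1,u^2)=(\rho,\eta)$ of
\begin{align}
\frac{\p\rho}{\p t}&=\nabla\cdot\left(\rho\nabla\left(-\kappa\Delta\rho-\alpha\Delta\eta-\gamma\rho-\beta\eta\right)\right)+\theta\Delta\rho,\label{eq:CH1}\\
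\frac{\p\eta}{\p t}&=\nabla\cdot\left(\eta\nabla\left(-\alpha\Delta\rho-\Delta\eta-\beta\rho-\eta\right)\right)+\theta\Delta\eta.\label{eq:CH2}
\end{align}
For $\theta=0$ this is the local model of cell-cell adhesion of Falc\'o, Baker and Carrillo \cite{FBC}. Carrillo, Elbar and Skrzeczkowski \cite{CES} obtained it as the limit of a nonlocal system of PDEs. If moreover $\alpha=\beta=\gamma=0$, then \eqref{eq:CH1} is the thin-film equation with linear mobility. We write
$$
\sA=\begin{pmatrix}\kappa&\alpha\\ \alpha&1\end{pmatrix},\qquad \sG=\begin{pmatrix}\gamma&\beta\\ \beta&1\end{pmatrix},\qquad \cL=-\sA\Delta-\sG.
$$

\begin{Ass}\label{ass}
We have $\kappa>\alpha^2$. The kernels $W,R$ are even Schwartz functions on $\Rd$ with values in the symmetric $2\times2$ matrices. With $w:=\tr\widehat W$, there are $c,C>0$ such that
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $\widehat W(\xi)=|\xi|^2\sA+o(|\xi|^2)$ as $\xi\to0$, and $\widehat R(0)=\sG$,
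\item\label{H2} $w(\xi)>0$ and $\widehat W(\xi)\ge c\,w(\xi)\Id$ for $\xi\ne0$,
\item\label{H3} $|\widehat R(\xi)|\le C\,w(\xi)$ for $|\xi|\ge1$.
\end{enumerate}
The initial datum $u_0=(\rho_0,\eta_0)$ is a pair of probability densities in $H^1(\Td)$. The initial positions $X_i^a(0)$ are independent, independent of the noise, and have laws $u_0^a$.
\end{Ass}

Condition \ref{H1} says that repulsion and adhesion balance at leading order, and \ref{H2}--\ref{H3} exclude instabilities at the scale of the interaction. An example is
$$
W=\sA\,(\chi-\chi\ast\omega),\qquad R=\sG\,\chi,
$$
where $\chi,\omega$ are even Schwartz probability densities with $\widehat\chi>0$ and $\int y_iy_j\,\omega\diff y=2\delta_{ij}$. Both may be Gaussian or compactly supported. Up to the normalization of $\omega$, the nonlocal system of \cite{CES} corresponds to the formal choice $\chi=\delta_0$.

The limit system has the energy, entropy and entropy dissipation
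$$
E[u]=\frac12\int_{\Td}u\cdot\cL u\diff x,\qquad \Phi[u]=\sum_a\int_{\Td}u^a\log u^a\diff x,\qquad Q[u]=-\int_{\Td}\cL u\cdot\Delta u\diff x.
$$
The last one controls the $H^2$ norm, and this control is the source of compactness in \cite{CES}. It is not directly available for \eqref{eq:particles}, because $\Phi[\mu_N]=+\infty$. We recover it in each of the following regimes:
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} $N\eps^{d+4}\to\infty$, with or without noise,
\item\label{R2} $\theta_N\,N\eps^{p}\to\infty$ for some $p>d+2$,
\item\label{R3} $d=1$, $\theta_N=0$ and $N\eps^{3}\to\infty$.
\end{enumerate}
Let $\Pi_L$ be the projection on the Fourier modes $|k|\le L$. Then $u_N:=\Pi_{1/\eps}\,\mu_N$ is the cell density resolved down to the range of the interaction. We denote by $\Pro$ the compact space of probability measures on $\Td$.

\begin{thm}[From cells to the Cahn-Hilliard system]\label{thm:main}
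Let Assumption \ref{ass} and one of \ref{R1}, \ref{R2}, \ref{R3} hold. Fix $T>0$ and $0\le s<2$. Then
\begin{equation}\label{eq:H2}
\limsup_{N\to\infty}\ \E\int_0^T\|u_N\|_{H^2(\Td)}^2\diff t<\infty.
\end{equation}
Every subsequence has a further subsequence along which
$$
(\mu_N,u_N)\to(u,u)\quad\text{in law in}\quad C([0,T];\Pro^2)\times L^2(0,T;H^s(\Td)).
$$
Almost surely, $u$ is a weak solution of \eqref{eq:CH1}--\eqref{eq:CH2} with datum $u_0$ in the sense of Definition~\ref{def:weak}. Moreover, $\E\,(E+\theta\Phi)[u(t)]\le(E+\theta\Phi)[u_0]$ for all $t\in[0,T]$.
\end{thm}

The theorem asks for no positivity and no further regularity of the limit, so it covers vacuum and segregated populations. If $N=\eps^{-p}$ with $p>d+2$, then \ref{R2} holds for $\theta_N=\eps^q$ whenever $0\le q<p-d-2$. Thus the system of \cite{FBC,CES}, which has $\theta=0$, is reached for every $p>d+2$. While a classical solution exists, no subsequence is needed.

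\begin{thm}[Convergence of the whole sequence]\label{thm:strong}
Let Assumption \ref{ass} and one of \ref{R1}, \ref{R2} hold. Suppose that \eqref{eq:CH1}--\eqref{eq:CH2} has a smooth positive solution $\bar u$ on $[0,T]\times\Td$ with datum $u_0$. Then $(\mu_N,u_N)\to(\bar u,\bar u)$ in probability, in the space of Theorem \ref{thm:main}.
\end{thm}

The exponent $d+2$ has a simple meaning: the interaction energy of one pair of cells is of order $(N\eps^{d+2})^{-1}$, and \ref{R2} asks that it be small compared with the temperature. Below this exponent the estimate \eqref{eq:H2} is false.

\begin{proposition}[Optimality of the exponent]\label{prop:opt}
Let Assumption \ref{ass} hold. If $\theta>0$ and $N\eps^{d+2}\to0$, then $\E\int_0^T\|u_N\|_{H^2}^2\diff t\to\infty$.
\end{proposition}

We do not claim that convergence in weaker topologies fails in that range. We also leave open the case $\theta_N=0$, $d\ge2$, $N=\eps^{-p}$ with $d+2<p\le d+4$. The rest of this section places the results in the literature and explains the proof.

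\underline{\textit{Microscopic origin of the Cahn-Hilliard equation.}}
Giacomin and Lebowitz \cite{GL} derived a nonlocal equation with degenerate mobility from a lattice gas, for a fixed range of interaction. For aggregation models, the passage to a fourth-order equation was made formally in \cite{BT,FBC}. It was justified at the level of PDEs by Elbar and Skrzeczkowski \cite{ES} for one population, and in \cite{CES} for two. The closest work to ours is that of Elbar and Fern\'andez-Jim\'enez \cite{EF}, who gave a deterministic particle approximation of a scalar fourth-order equation. They pass through a family of nonlocal equations and use its stability in the Wasserstein distance. For \eqref{eq:particles}, stability estimates of this kind carry the factor $\exp(CT\eps^{-d-4})$, so they require exponentially many cells. To our knowledge, Theorem \ref{thm:main} is the first derivation of a degenerate Cahn-Hilliard equation or system from a particle model of this type with a polynomial number of particles.

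\underline{\textit{Moderate interactions.}}
When the potential has positive mass and is not multiplied by $\eps^{-2}$, the limit is of porous medium type. This theory goes back to Oelschl\"ager \cite{O85,O90}; see also \cite{LMG,FP,CCP,CEW}. The recent preprint \cite{Mod} treats the second-order limit in the full moderate regime. In our setting the second-order part cancels and the forces are larger by a factor $\eps^{-2}$. The limit is determined by the next term of the expansion, and identifying it requires strong compactness of gradients. Even so, the range $p>d+2$ is the one that \cite{O85} obtained for second-order limits.

\underline{\textit{Entropy of a fraction of the cells.}}
Using the entropy and the Fisher information of the joint law of the particles is a known idea, see for instance \cite{FHM}. Here it gives the dissipation $Q$ up to a self-interaction term of size $(N\eps^{d+4})^{-1}$, which settles \ref{R1}. That term reflects the fast contraction of the law along collective motions of the cells. To go below $d+4$ we use the entropy of only $n$ cells of each type, with $n$ roughly between $N/2$ and $3N/4$. The key fact (Lemma \ref{lem:scores}) is that, by exchangeability, the logarithmic derivatives of this marginal with respect to different cells are almost orthogonal. The price is an increment of the Fisher information in $n$, and it is small for a suitable $n$.

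Several ingredients of this argument have precedents. Entropies of marginals were used for mean-field limits by Lacker \cite{La}. Choosing the number of observed variables by pigeonhole is in the spirit of the pinning lemma \cite{Mo}. The leave-one-out bound in Appendix \ref{app:A} comes from kernel regression \cite{CDV,MR}. For \ref{R3} we use the familiar entropy of the gaps between particles, see for instance \cite{GT}. Theorem \ref{thm:strong} combines relative energy and relative entropy, as in \cite{HJT}.

\section{Energy and entropy for the particle system}

Throughout, $N$ is large, $k\in2\pi\Z^d$, $\widehat\mu(k)=\int e^{-ik\cdot x}\diff\mu$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Constants may depend on the data and on $T$, but not on $N$. We have
$$
\widehat K_\eps(k)=\eps^{-2}\widehat W(\eps k)-\widehat R(\eps k),\qquad\text{and we set}\qquad w_\eps(k):=\eps^{-2}w(\eps k).
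$$
For $\mu\in\Pro^2$, the velocities are $v^a=-\sum_b\nabla K^{ab}_\eps\ast\mu^b$. We define
\begin{gather*}
E_\eps[\mu]=\frac12\sum_k\overline{\widehat\mu}\cdot\widehat K_\eps\,\widehat\mu,\qquad
Q_\eps[\mu]=\sum_a\int_{\Td}\DIV v^a\diff\mu^a=\sum_k|k|^2\,\overline{\widehat\mu}\cdot\widehat K_\eps\,\widehat\mu,\\
\cM_\eps[\mu]=\sum_k|k|^2w_\eps(k)\,|\widehat\mu(k)|^2,\qquad
\|\phi\|_{\eps,m}^2=\eps^2\sum_k\langle\eps k\rangle^{2m}|\widehat\phi(k)|^2 .
\end{gather*}
The quantity $\cM_\eps$ plays the role of the squared $H^2$ norm.

\begin{proposition}\label{prop:coercive}
For all $\mu\in\Pro^2$ and $m\ge0$,
$$
E_\eps[\mu]\ge-C,\qquad Q_\eps[\mu]\ge c\,\cM_\eps[\mu]-C,
$$
$$
\|\Pi_{1/\eps}\mu\|_{H^2}^2\le C(1+\cM_\eps[\mu]),\qquad \|v\|_{\eps,m}^2\le C_m\,\cM_\eps[\mu].
$$
\end{proposition}

It rests on the following bounds on the symbols.

\begin{lem}\label{lem:symbols}
We have $w_\eps(k)\le C|k|^2$ for all $k$, and $w_\eps(k)\ge c_\Lambda|k|^2$ for $|\eps k|\le\Lambda$. Furthermore, $|\widehat K_\eps(k)|\le Cw_\eps(k)$ for $k\ne0$, and there is $k_0$ such that $\widehat K_\eps(k)\ge c\,w_\eps(k)\Id$ for $|k|\ge k_0$.
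\end{lem}

\begin{proof}
The bounds on $w_\eps$ follow from \ref{H1}--\ref{H2}. They give $|\widehat R(\eps k)|\le C|k|^{-2}w_\eps(k)$ for $0<|\eps k|\le1$, while \ref{H3} gives $|\widehat R(\eps k)|\le C\eps^2w_\eps(k)$ for $|\eps k|\ge1$. It remains to use $c\,w\Id\le\widehat W\le w\Id$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:coercive}]
The modes $|k|<k_0$ contribute a bounded amount, since $|\widehat{\mu^a}|\le1$. Hence the first three bounds follow from Lemma \ref{lem:symbols}. For the last one, note that $\eps^2|\widehat v(k)|^2\le C\,w(\eps k)\,|k|^2w_\eps(k)|\widehat\mu(k)|^2$ and that $\langle\xi\rangle^{2m}w(\xi)$ is bounded.
\end{proof}

From now on $v$ is the velocity generated by $\mu_N$. The pairs $Z_i=(X_i^1,X_i^2)$ are exchangeable. Let $f_n(t)$ be the density of $(Z_1,\dots,Z_n)$ and put
$$
\Phi_n=\frac1n\int f_n\log f_n\ge0,\qquad I_n=\E\,|\nabla_{z_1}\log f_n|^2,\qquad D=\sum_a\E\,\big|v^a(X_1^a)-\theta_N\nabla_{x_1^a}\log f_N\big|^2.
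$$
Inside expectations, $f_n$ is evaluated at $(Z_1,\dots,Z_n)$. If $\theta_N>0$, then $f_n$ is smooth and positive for $t>0$, and continuous in $L^2$ up to $t=0$. If $\theta_N=0$, terms multiplied by $\theta_N$ are omitted.

For $n\le n'$ we have
\begin{equation}\label{eq:martingale}
\nabla_{z_1}\log f_n=\E\big[\nabla_{z_1}\log f_{n'}\,\big|\,Z_1,\dots,Z_n\big].
\end{equation}
Therefore $I_n$ is nondecreasing in $n$, and
\begin{equation}\label{eq:increment}
\E\,|\nabla_{z_1}\log f_n-\nabla_{z_1}\log f_{n-1}|^2=I_n-I_{n-1}.
\end{equation}

\begin{proposition}\label{prop:balance}
For $t\in[0,T]$,
\begin{equation}\label{eq:energy}
\E E_\eps[\mu_N(t)]+\theta_N\Phi_N(t)+\int_0^tD\diff t'=(E+\theta\Phi)[u_0]+o(1)+O\Big(\frac1{N\eps^{d+2}}\Big).
\end{equation}
For $n=N$, and for every $n\le N$ if $\theta_N>0$,
\begin{equation}\label{eq:entropy}
\Phi_n(t)+\int_0^t\big(\theta_NI_n+\E Q_\eps[\mu_N]\big)\diff t'=\Phi[u_0]+\int_0^t\cR_n\diff t'.
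\end{equation}
Here $\cR_N=-\frac1N\tr\Delta K_\eps(0)=O\big((N\eps^{d+4})^{-1}\big)$ and, if $\theta_N>0$,
\begin{equation}\label{eq:remainder}
\cR_n=\sum_a\E\big[v^a(X_1^a)\cdot\nabla_{x_1^a}\log f_n+(\DIV v^a)(X_1^a)\big].
\end{equation}
\end{proposition}

\begin{proof}
The density $f_N$ solves the continuity equation with velocities $v^a(x_i^a)-\theta_N\nabla_{x_i^a}\log f_N$, and $\nabla_{x_i^a}E_\eps[\mu_N]=-\frac1Nv^a(x_i^a)$. So the left-hand side of \eqref{eq:energy} is constant in time. At $t=0$ we have $\Phi_n=\Phi[u_0]$ and, by independence,
$$
\E E_\eps[\mu_N(0)]=E_\eps[u_0]+\frac1{2N}\sum_a\sum_k\widehat K^{aa}_\eps(k)\big(1-|\widehat{u_0^a}(k)|^2\big).
$$
The last term is $O((N\eps^{d+2})^{-1})$. Since $\widehat K_\eps(k)\to|k|^2\sA-\sG$ and $|\widehat K_\eps(k)|\le C\langle k\rangle^2$, dominated convergence gives $E_\eps[u_0]\to E[u_0]$. This proves \eqref{eq:energy}.

Let $\theta_N>0$. Integrating the equation for $f_N$ in $z_{n+1},\dots,z_N$ and testing with $\log f_n$, we get
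$$
\frac{\diff}{\diff t}\Phi_n+\theta_NI_n=\sum_a\E\big[v^a(X_1^a)\cdot\nabla_{x_1^a}\log f_n\big].
$$
Adding $\E Q_\eps[\mu_N]=\sum_a\E(\DIV v^a)(X_1^a)$ gives \eqref{eq:entropy} with \eqref{eq:remainder}. For $n=N$ we integrate by parts. A cell exerts no force on itself, so the divergence of $x_1^a\mapsto v^a(x_1^a)$, as a function of the configuration, equals $(\DIV v^a)(x_1^a)+\frac1N\Delta K_\eps^{aa}(0)$. This gives the value of $\cR_N$. If $\theta_N=0$, the same identity is Liouville's formula for the Jacobian of the flow.
\end{proof}

In particular, whatever the relation between $N$ and $\eps$,
\begin{equation}\label{eq:rough}
\int_0^T\big(\theta_NI_N+\E\cM_\eps[\mu_N]\big)\diff t\le C\Big(1+\frac1{N\eps^{d+4}}\Big).
\end{equation}

\section{The uniform \texorpdfstring{$H^2$}{H2} estimate}

This section is devoted to the following statement. By Proposition \ref{prop:coercive}, it implies \eqref{eq:H2}.

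\begin{proposition}\label{prop:key}
In each of the regimes \ref{R1}--\ref{R3},
\begin{equation}\label{eq:key}
\E\int_0^T\cM_\eps[\mu_N]\diff t\le C.
\end{equation}
In the regimes \ref{R1} and \ref{R2} there is $n=n_N\in[N/4,N]$ such that $\int_0^T|\cR_n|\diff t\to0$.
\end{proposition}

\subsection{The regimes (R1) and (R3)}

Under \ref{R1} we take $n=N$ and use \eqref{eq:rough}.

Assume \ref{R3}. Cells of the same type solve the same ODE $\dot x=v^a(t,x)$, so they never meet. Let $\ell_i^a$ be the distance from $X_i^a$ to the next cell of type $a$ on its right, and set
$$
S=-\frac1N\sum_{a,i}\log(N\ell_i^a).
$$
By Jensen's inequality $S\ge0$. As $u_0\in H^1(\mathbb T)$ is bounded, $\mathbb P(N\ell_i^a(0)<y)\le Cy$ for all $y>0$, so $\E S(0)\le C$. The derivative $\frac{\diff}{\diff t}\log\ell_i^a$ is the mean of $\p_xv^a$ over the gap. It differs from $\p_xv^a(X_i^a)$ by at most the integral of $|\p_x^2v^a|$ over that gap. Summing over the gaps and using Proposition \ref{prop:coercive} with $m=2$,
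$$
\frac{\diff S}{\diff t}+Q_\eps[\mu_N]\le\frac1N\sum_a\|\p_x^2v^a\|_{L^1}\le\frac{C}{N\eps^3}\,\cM_\eps[\mu_N]^{1/2}.
$$
Since $Q_\eps\ge c\cM_\eps-C$, Young's inequality gives \eqref{eq:key}.

\subsection{The regime (R2)}

Fix $0<\sigma<p-d-2$ and let $m=m(\sigma)$ be given by Lemma \ref{lem:empirical}. Put $l=\lfloor N/4\rfloor$. Since $\theta_N$ is bounded, $l\ge\eps^{-d-2}$ for large $N$. We use the first $l$ cells to define a norm, the cells $l+1,\dots,n$ to average, and the remaining ones to exploit exchangeability.

Fix a time $t>0$, a type $a$ and a coordinate vector $e$. On $H^m(\Td)$ consider the random Hilbert norm
\begin{equation}\label{eq:norm}
\|\phi\|_{\nu}^2=\|\phi\|_{\eps,m}^2+\int_{\Td}\phi^2\diff\nu,\qquad\nu=\nu^a=\frac1l\sum_{i=1}^l\delta_{X_i^a}.
\end{equation}
Let $\|\cdot\|_*$ and $\langle\cdot,\cdot\rangle_*$ be the dual norm and scalar product. They depend only on $Z_1,\dots,Z_l$. We write $\delta_x^{(j)}$ for the functional $\phi\mapsto\p_e^j\phi(x)$. For $l<i\le n$ define
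\begin{equation}\label{eq:score}
s_i=(e\cdot\nabla_{x_i^a}\log f_n)\,\delta_{X_i^a}+\delta^{(1)}_{X_i^a}=\frac1{f_n}\,e\cdot\nabla_{x_i^a}\big(f_n\,\delta_{x_i^a}\big).
\end{equation}
The next lemma says that these functionals average almost as if they were orthogonal.

\begin{lem}\label{lem:scores}
For $2l<n\le3l$,
$$
\E\,\Big\|\frac1{n-l}\sum_{i=l+1}^ns_i\Big\|_*^2\le\Sigma_n:=\frac{C}{N\eps^{d+2+\sigma}}\big(1+I_n+N(I_n-I_{n-1})\big).
$$
\end{lem}

\begin{proof}
\underline{\textit{Step 1: Diagonal terms.}}
We apply Lemma \ref{lem:empirical} to $X_1^a,\dots,X_{l+1}^a$. Taking a marginal does not increase the Fisher information, so the quantity $I$ of that lemma is at most $I_{l+1}\le I_{n-1}$. By exchangeability,
\begin{equation}\label{eq:diag}
\E\|s_i\|_*^2\le C\eps^{-d-2-\sigma}(1+I_n).
\end{equation}

\underline{\textit{Step 2: Off-diagonal terms.}}
It suffices to consider $s_{n-1}$ and $s_n$. Let $\mathbf Z=(Z_1,\dots,Z_{n-2})$; the scalar product is a function of $\mathbf Z$. For $n-1\le i\le N$ define
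$$
\psi_i=\big(e\cdot\nabla_{x^a}\log f_{n-1}(\mathbf Z,z)\big)\big|_{z=Z_i}\,\delta_{X_i^a}+\delta^{(1)}_{X_i^a},\qquad z=(x^1,x^2).
$$
This is \eqref{eq:score} for the marginal of $(\mathbf Z,Z_i)$. In particular, $\psi_i$ is a function of $(\mathbf Z,Z_i)$ and satisfies \eqref{eq:diag}. By the second form of \eqref{eq:score} and periodicity,
$$
\E[s_{n-1}\,|\,\mathbf Z,Z_n]=0,\qquad\E[s_n\,|\,\mathbf Z,Z_{n-1}]=0.
$$
Hence $\E\langle s_{n-1},\psi_n\rangle_*=\E\langle\psi_{n-1},s_n\rangle_*=0$, and so
\begin{equation}\label{eq:cross}
\E\langle s_{n-1},s_n\rangle_*=\E\langle s_{n-1}-\psi_{n-1},\,s_n-\psi_n\rangle_*-\E\langle\psi_{n-1},\psi_n\rangle_*.
\end{equation}
The terms $\delta^{(1)}$ cancel in $s_i-\psi_i$. By \eqref{eq:increment} and the bound $\|\delta_x\|_*^2\le C\eps^{-d-2}$ of Lemma \ref{lem:empirical}, the first term on the right of \eqref{eq:cross} is at most $C\eps^{-d-2}(I_n-I_{n-1})$.

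For the second term we use the unobserved cells. The variables $Z_{n-1},\dots,Z_N$ are exchangeable given $\mathbf Z$. Expanding $\E\|\psi_{n-1}+\dots+\psi_N\|_*^2\ge0$, we find
$$
-\E\langle\psi_{n-1},\psi_n\rangle_*\le\frac{\E\|\psi_n\|_*^2}{N-n+1}\le\frac{C}{N\eps^{d+2+\sigma}}(1+I_n),
$$
because $N-n\ge N/4$.

\underline{\textit{Step 3: Conclusion.}}
The left-hand side of the lemma equals
$$
\frac1{n-l}\,\E\|s_n\|_*^2+\Big(1-\frac1{n-l}\Big)\E\langle s_{n-1},s_n\rangle_*,
$$
and $n-l\ge N/5$. The claim follows from Steps 1 and 2.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key} under \ref{R2}]
\underline{\textit{Step 1: The remainder.}}
Let $2l<n\le3l$, and let $\bar v^a(\cdot)=\E[v^a(\cdot)\,|\,Z_1,\dots,Z_n]$. This is a smooth random vector field, symmetric in $Z_1,\dots,Z_n$. In \eqref{eq:remainder} we may replace $v$ by $\bar v$, and then the index $1$ by any $i\le n$. Averaging over $l<i\le n$ gives
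$$
\cR_n=\sum_{a,e}\E\Big[\frac1{n-l}\sum_{i=l+1}^ns_i\big(e\cdot\bar v^a\big)\Big],
$$
where $s_i$ is the functional \eqref{eq:score} attached to $a$ and $e$.

We now bound the norm \eqref{eq:norm} of $\bar v$. By \eqref{eq:martingale},
$$
\bar v^a(X_1^a)-\theta_N\nabla_{x_1^a}\log f_n=\E\big[v^a(X_1^a)-\theta_N\nabla_{x_1^a}\log f_N\,\big|\,Z_1,\dots,Z_n\big].
$$
Jensen's inequality and symmetry yield
$$
\sum_a\E\int_{\Td}|\bar v^a|^2\diff\nu^a=\sum_a\E|\bar v^a(X_1^a)|^2\le2D+2\theta_N^2I_n.
$$
Also $\E\|\bar v\|_{\eps,m}^2\le\E\|v\|_{\eps,m}^2\le C\,\E\cM_\eps[\mu_N]$ by Proposition \ref{prop:coercive}. With Lemma \ref{lem:scores} and the Cauchy-Schwarz inequality, we conclude that
\begin{equation}\label{eq:Rn}
|\cR_n|\le C\big(D+\theta_N^2I_n+\E\cM_\eps[\mu_N]\big)^{1/2}\,\Sigma_n^{1/2}.
\end{equation}

\underline{\textit{Step 2: Choice of $n$.}}
Put
$$
\cI_n=\theta_N\int_0^TI_n\diff t,\qquad\cM=\E\int_0^T\cM_\eps[\mu_N]\diff t.
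$$
By \eqref{eq:rough} and $N\eps^{d+2}\ge1$, these numbers are finite and at most $C\eps^{-2}$. The sequence $\log(1+\cI_n)$ is nondecreasing, so one of its $l$ increments with $2l<n\le3l$ is at most $C|\log\eps|/l$. We fix such an $n$. As $1-1/y\le\log y$,
$$
N(\cI_n-\cI_{n-1})\le C|\log\eps|\,(1+\cI_n).
$$
Since $\theta_N$ is bounded, it follows that
$$
\int_0^T\Sigma_n\diff t\le C\lambda_N\,(1+\cI_n),\qquad\lambda_N:=\frac{|\log\eps|}{\theta_NN\eps^{d+2+\sigma}}.
$$
By \ref{R2} and the choice of $\sigma$, we have $\lambda_N\to0$.

\underline{\textit{Step 3: Absorption.}}
By \eqref{eq:energy} and $E_\eps\ge-C$, we have $\int_0^TD\diff t\le C$. Integrating \eqref{eq:Rn} in time,
\begin{equation}\label{eq:Rint}
\int_0^T|\cR_n|\diff t\le C\lambda_N^{1/2}\,(1+\cI_n+\cM).
\end{equation}
On the other hand, \eqref{eq:entropy}, $\Phi_n\ge0$ and Proposition \ref{prop:coercive} give
$$
\cI_n+c\cM\le C+\int_0^T|\cR_n|\diff t.
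$$
Therefore $\cI_n+\cM\le C$ for large $N$. Returning to \eqref{eq:Rint}, we get $\int_0^T|\cR_n|\diff t\to0$.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Proposition \ref{prop:opt}]
Suppose that $\E\int_0^T\|u_N\|_{H^2}^2\diff t\le C$ along a subsequence. Take an even, smooth $\chi\ge0$, not identically zero, supported in $\{\frac12<|\xi|<1\}$. For a coordinate vector $e$, set
$$
\phi(x)=\sum_k\chi(\eps k)e^{ik\cdot x},\qquad h=\p_e\phi\ast\mu_N^1,\qquad b=-\frac1N\p_e^2\phi(0).
$$
Then $b$ is comparable to $(N\eps^{d+2})^{-1}$, and $\eps^{-1}\|h\|_{L^2}+\|\p_eh\|_{L^2}\le C\|u_N\|_{H^2}$. By exchangeability and \eqref{eq:sampling},
$$
\int_0^T\E\big[\eps^{-1}|h(X_1^1)|+|\p_eh(X_1^1)|\big]\diff t\le C_0.
$$
Let $\lambda=2C_0\eps/T$, and regard $F=\sin(h(x_1^1)/\lambda)$ as a function of the configuration. Its derivative with respect to $x_1^1$ in the direction $e$ is
$$
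\lambda^{-1}\cos\big(h(x_1^1)/\lambda\big)\,\big(\p_eh(x_1^1)+b\big).
$$
Integrating by parts, the expectation of this derivative is at most $I_N^{1/2}$. We use $\cos y\ge1-|y|$, integrate in time, and apply \eqref{eq:rough} with $\theta_N\to\theta>0$:
$$
\frac{bT}2-C_0\le\lambda\int_0^TI_N^{1/2}\diff t\le C\eps\,(1+b\eps^{-2})^{1/2}\le C(1+\sqrt b).
$$
Thus $b$ is bounded, which contradicts $N\eps^{d+2}\to0$.
\end{proof}

\section{Limit \texorpdfstring{$N\to\infty$}{N to infinity}}

For a smooth vector field $\zeta$, the fluxes of the limit system and of the cells are described by
$$
\cJ^a(u,\zeta)=\int_{\Td}(\cL u)^a\,\DIV(u^a\zeta)\diff x,\qquad\cJ^a_\eps(\mu,\zeta)=\int_{\Td}v^a\cdot\zeta\diff\mu^a.
$$
The first makes sense for every $u\in H^2(\Td;\R^2)$, and
\begin{equation}\label{eq:Jbound}
|\cJ^a(u,\zeta)|\le C\|\zeta\|_{C^1}\|u\|_{H^1}\|u\|_{H^2}.
\end{equation}
We work in the same regularity class as \cite{CES}.

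\begin{Def}\label{def:weak}
A curve $u\in C([0,T];\Pro^2)\cap L^2(0,T;H^2(\Td))$ is a weak solution of \eqref{eq:CH1}--\eqref{eq:CH2} with datum $u_0$ if, for $a=1,2$, all $\varphi\in C^\infty(\Td)$ and all $t\in[0,T]$,
\begin{equation}\label{eq:weak}
\int_{\Td}\varphi\diff u^a(t)-\int_{\Td}\varphi\,u_0^a\diff x=\int_0^t\Big(\cJ^a(u,\nabla\varphi)+\theta\int_{\Td}\Delta\varphi\,u^a\diff x\Big)\diff t'.
\end{equation}
\end{Def}

As usual, \eqref{eq:weak} extends to smooth test functions depending on time.

\subsection{High frequencies}

Let $\zeta=z\,e^{iq\cdot x}$ with $z\in\mathbb C^d$ and $q\in2\pi\Z^d$. Then
\begin{equation}\label{eq:Jfourier}
\cJ_\eps^a(\mu,\zeta)=-i\sum_k(k\cdot z)\,\big(\widehat K_\eps(k)\widehat\mu(k)\big)^a\ \overline{\widehat{\mu^a}(k+q)},
\end{equation}
and $\cJ^a$ is given by the same formula with $|k|^2\sA-\sG$ in place of $\widehat K_\eps(k)$. Let $\cJ_\eps^{a,L}$ and $\cJ^{a,L}$ be the sums over $|k|\le L$. For fixed $L$, the function $\cJ^{a,L}(\cdot,\zeta)$ is bounded and continuous on $\Pro^2$, and $\cJ^{a,L}_\eps(\cdot,\zeta)$ converges to it uniformly. The tails are controlled by $\cM_\eps$.

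\begin{lem}\label{lem:tail}
For each such $\zeta$ there is a function $\tau(L)\to0$ as $L\to\infty$, independent of $\eps$, such that for $L\ge2|q|+1$ and $\eps|q|\le1$,
\begin{align*}
|\cJ_\eps^a(\mu,\zeta)-\cJ_\eps^{a,L}(\mu,\zeta)|&\le\tau(L)\,(1+\cM_\eps[\mu]),\\
|\cJ^a(u,\zeta)-\cJ^{a,L}(u,\zeta)|&\le\tau(L)\,\|u\|_{H^2}^2.
\end{align*}
\end{lem}

\begin{proof}
The second bound holds with $\tau(L)=C/L$ by the Cauchy-Schwarz inequality. By \eqref{eq:Jfourier} and Lemma \ref{lem:symbols}, the first tail is at most
$$
C\,\cM_\eps[\mu]^{1/2}\Big(\sum_{|k|>L}w_\eps(k)\,|\widehat\mu(k+q)|^2\Big)^{1/2}.
$$
Since $w$ is a nonnegative Schwartz function, Taylor's formula gives, for $|y|\le1$,
$$
w(\xi-y)\le w(\xi-y)+w(\xi+y)\le2w(\xi)+C|y|^2\langle\xi\rangle^{-d-1}.
$$
We take $\xi=\eps(k+q)$ and $y=\eps q$, and shift the index. The sum above is then bounded by
$$
\sum_{|k|>L/2}\big(2w_\eps(k)+C\langle\eps k\rangle^{-d-1}\big)|\widehat\mu(k)|^2.
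$$
The first part is at most $8L^{-2}\cM_\eps[\mu]$. We split the second at $|k|=\Lambda/\eps$, with $\Lambda\ge1$. By Lemma \ref{lem:symbols}, the lower modes contribute at most $C_\Lambda L^{-4}\cM_\eps[\mu]$. By Lemma \ref{lem:wiener} and Proposition \ref{prop:coercive}, the higher modes contribute at most $C\Lambda^{-1}(1+\cM_\eps[\mu])$. Finally,
$$
\inf_{\Lambda\ge1}\big(L^{-2}+C_\Lambda L^{-4}+\Lambda^{-1}\big)\to0\qquad\text{as }L\to\infty.\qedhere
$$
\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\underline{\textit{Step 1: Tightness.}}
For $\varphi=e^{iq\cdot x}$, It\^o's formula gives
\begin{equation}\label{eq:ito}
\int\varphi\diff\mu_N^a(t)-\int\varphi\diff\mu_N^a(0)=\int_0^t\Big(\cJ_\eps^a(\mu_N,\nabla\varphi)+\theta_N\int\Delta\varphi\diff\mu_N^a\Big)\diff t'+\mathfrak m(t),
\end{equation}
where $\mathfrak m$ is a martingale with $\E\sup_{t\le T}|\mathfrak m(t)|^2\le C/N$. By Lemma \ref{lem:tail} and \eqref{eq:key}, for all large $L$,
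$$
\E\sup_{|t-t'|\le h}\Big|\int\varphi\diff\mu_N^a(t)-\int\varphi\diff\mu_N^a(t')\Big|\le C_Lh+C\tau(L)+CN^{-1/2}.
$$
Letting $N\to\infty$, $h\to0$ and $L\to\infty$ in this order, we see that every Fourier coefficient is tight in $C([0,T])$. As $\Pro$ is compact, $\mu_N$ is tight in $C([0,T];\Pro^2)$. Let $u$ be a limit in law along a subsequence.

\underline{\textit{Step 2: Regularity and strong convergence.}}
For $L\le1/\eps$ we have $\Pi_L\mu_N=\Pi_Lu_N$. The map $\Pi_L$ is bounded and continuous from $C([0,T];\Pro^2)$ to $L^2(0,T;H^2)$. Hence \eqref{eq:H2} gives $\E\int_0^T\|\Pi_Lu\|_{H^2}^2\diff t\le C$ for all $L$, and so
$$
\E\int_0^T\|u\|_{H^2}^2\diff t\le C.
$$
Both $u_N-\Pi_L\mu_N$ and $u-\Pi_Lu$ have mean square norm in $L^2(0,T;H^s)$ at most $CL^{2s-4}$. Therefore $(\mu_N,u_N)\to(u,u)$ in law.

\underline{\textit{Step 3: The equation.}}
Let $\Theta_L(\mu)$ be the supremum over $t\le T$ of the modulus of the difference between the two sides of \eqref{eq:weak}, with $\mu$ in place of $u$ and $\cJ^{a,L}$ in place of $\cJ^a$. This function is bounded and continuous on $C([0,T];\Pro^2)$. By \eqref{eq:ito}, Lemma \ref{lem:tail}, \eqref{eq:key} and the law of large numbers at $t=0$,
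$$
\E\,\Theta_L(u)=\lim_N\E\,\Theta_L(\mu_N)\le C\tau(L).
$$
We let $L\to\infty$ and use the second bound of Lemma \ref{lem:tail}. Almost surely, \eqref{eq:weak} holds for all $\varphi=e^{iq\cdot x}$, and by \eqref{eq:Jbound} for all smooth $\varphi$. The energy inequality is \eqref{eq:limE} below with $\zeta=0$.
\end{proof}

\subsection{Energy, entropy and classical solutions}

In this subsection $\zeta=(\zeta^1,\zeta^2)$ is a pair of vector fields and $\cJ(u,\zeta)=\sum_a\cJ^a(u,\zeta^a)$. Operations on pairs are taken type by type, and integrals over $\Td$ include the sum over $a$.

\begin{lem}\label{lem:limit_ineq}
Let $u$ be a limit from Theorem \ref{thm:main}. For $t\in[0,T]$ and smooth deterministic $\zeta(t,x)$,
\begin{equation}\label{eq:limE}
\E(E+\theta\Phi)[u(t)]+\E\int_0^t\Big(2\cJ(u,\zeta)+\int_{\Td}(2\theta\DIV\zeta-|\zeta|^2)u\Big)\le(E+\theta\Phi)[u_0].
\end{equation}
In the regimes \ref{R1} and \ref{R2} we also have
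\begin{equation}\label{eq:limH}
\E\Phi[u(t)]+\E\int_0^t\Big(Q[u]-\theta\int_{\Td}(2\DIV\zeta+|\zeta|^2)u\Big)\le\Phi[u_0].
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:Jbound}, we may assume that $\zeta$ is a trigonometric polynomial in $x$. The inequality $|U|^2\ge2U\cdot\zeta-|\zeta|^2$ and an integration by parts give
\begin{align*}
D&\ge\E\Big[2\sum_a\cJ_\eps^a(\mu_N,\zeta^a)+\int(2\theta_N\DIV\zeta-|\zeta|^2)\diff\mu_N\Big],\\
\theta_NI_n&\ge-\theta_N\,\E\int(2\DIV\zeta+|\zeta|^2)\diff\mu_N.
\end{align*}
The time integrals of the right-hand sides converge, by Lemma \ref{lem:tail} and \eqref{eq:key}. The terms with $|k|\ge k_0$ in $E_\eps$ and $Q_\eps$ are nonnegative. Truncating these sums shows that
$$
\liminf_N\E E_\eps[\mu_N(t)]\ge\E E[u(t)],\qquad\liminf_N\E\int_0^tQ_\eps[\mu_N]\ge\E\int_0^tQ[u].
$$

It remains to treat the entropy, for $N/4\le n\le N$. Let $\mu_{N,n}$ be the empirical measures of $Z_1,\dots,Z_n$. By exchangeability, $\E|\int g\diff(\mu_{N,n}-\mu_N)|^2\le C_g/n$ for continuous $g$. Let $g_1,\dots,g_J$ be continuous pairs such that each $e^{g_j^a}$ is a probability density. The integral of $\exp(n\max_j\int g_j\diff\mu_{N,n})$ over all configurations is at most $J$. The entropy inequality thus gives
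$$
\E\max_{j\le J}\int g_j\diff\mu_{N,n}(t)\le\Phi_n(t)+\frac{\log J}n.
$$
We let $N\to\infty$, and then exhaust a countable dense family of such pairs. By the dual formula for $\Phi$, we obtain $\liminf_N\Phi_n(t)\ge\E\Phi[u(t)]$.

Now \eqref{eq:limE} follows from \eqref{eq:energy}, and \eqref{eq:limH} follows from \eqref{eq:entropy} with the $n$ of Proposition \ref{prop:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
It suffices to show that every limit $u$ equals $\bar u$ almost surely. Put
$$
r=u-\bar u,\qquad g=\log\bar u,\qquad\psi=\cL\bar u+\theta g,\qquad\Phi[u|\bar u]=\Phi[u]-\int g\,u.
$$
Then $\p_t\bar u=\DIV(\bar u\nabla\psi)$ and $\p_tg=\Delta\psi+\nabla g\cdot\nabla\psi$. Expanding $\cJ$ around $\bar u$,
\begin{equation}\label{eq:expand}
\cJ(u,\zeta)=-\int u\,\nabla\cL\bar u\cdot\zeta+\int\cL r\,\DIV(\bar u\zeta)+\cJ(r,\zeta).
\end{equation}

\underline{\textit{Step 1: Relative energy.}}
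We have $E[r]+\theta\Phi[u|\bar u]=(E+\theta\Phi)[u]-\int\psi\,u+E[\bar u]$. We use \eqref{eq:limE} with $\zeta=-\nabla\psi$ and test the equation with $\psi$. The expectation of this quantity at time $t$ is then at most the expected time integral of
$$
\cJ(u,\nabla\psi)+\int\big(\theta\Delta\psi+|\nabla\psi|^2-\theta\p_tg\big)u-\int r\,\cL\p_t\bar u.
$$
The bracket equals $\nabla\psi\cdot\nabla\cL\bar u$. By \eqref{eq:expand}, the whole expression reduces to $\cJ(r,\nabla\psi)$. Hence
\begin{equation}\label{eq:relE}
\E\big(E[r]+\theta\Phi[u|\bar u]\big)(t)\le\E\int_0^t\cJ(r,\nabla\psi).
\end{equation}

\underline{\textit{Step 2: Relative entropy.}}
Testing the equation with $g$ and using \eqref{eq:expand},
$$
\frac{\diff}{\diff t}\int g\,u=\int\cL\bar u\,\Delta u+\int\cL r\,\Delta\bar u+\theta\int(2\Delta g+|\nabla g|^2)u+\cJ(r,\nabla g).
$$
The first two terms add up to $Q[r]-Q[u]$. We subtract this identity from \eqref{eq:limH} with $\zeta=\nabla g$ and obtain
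\begin{equation}\label{eq:relH}
\E\Phi[u|\bar u](t)+\E\int_0^tQ[r]\le-\E\int_0^t\cJ(r,\nabla g).
\end{equation}

\underline{\textit{Step 3: Conclusion.}}
Since $\sA$ is positive definite,
$$
E[r]\ge c\|r\|_{H^1}^2-C\|r\|_{L^1}^2,\qquad Q[r]\ge c\|r\|_{H^2}^2-C\|r\|_{H^1}^2.
$$
Moreover, $\|r\|_{L^1}^2\le C\Phi[u|\bar u]$ by Pinsker's inequality. We add a large multiple of \eqref{eq:relH} to \eqref{eq:relE}, and apply \eqref{eq:Jbound} and Young's inequality. This gives
$$
\E\|r(t)\|_{H^1}^2\le C\int_0^t\E\|r\|_{H^1}^2\diff t'.
$$
By Gronwall's lemma and continuity in time, $r=0$ almost surely.
\end{proof}

\appendix

\section{Results on empirical norms}\label{app:A}

\begin{lem}\label{lem:empirical}
For every $\sigma>0$ there are $m>1+d/2$ and $C$ with the following property. Let $\eps\le1$ and $l\ge\eps^{-d-2}$. Let $Y_1,\dots,Y_{l+1}\in\Td$ be exchangeable with a smooth positive density $f$, and put $I=\E|\nabla_{y_{l+1}}\log f|^2$. Let $\|\cdot\|_*$ be dual to the norm \eqref{eq:norm} with $\nu=\frac1l\sum_{i\le l}\delta_{Y_i}$. Then
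$$
\sup_x\|\delta_x\|_*^2\le C\eps^{-d-2},\qquad\E\big\|\delta^{(1)}_{Y_{l+1}}\big\|_*^2\le C\eps^{-d-2-\sigma}(1+I).
$$
\end{lem}

\begin{proof}
Choose an integer $J\ge2$ such that $d/m+2/J\le\sigma$ for $m=J+d$. The map $x\mapsto\delta_x$ is of class $C^J$ with values in $H^{-m}$. Since $\|\cdot\|_\nu\ge\|\cdot\|_{\eps,m}$,
\begin{equation}\label{eq:supbound}
\|\delta_x^{(j)}\|_*^2\le\eps^{-2}\sum_k|k|^{2j}\langle\eps k\rangle^{-2m}\le C\eps^{-d-2-2j},\qquad0\le j\le J.
\end{equation}
This contains the first claim. For the second, set $T_j=\E\|\delta^{(j)}_{Y_{l+1}}\|_*^2$. We improve \eqref{eq:supbound} on average for $j=0$ and then interpolate.

\underline{\textit{Step 1: The bound on $T_0$.}}
Let $\nu'=\nu+\frac1l\delta_{Y_{l+1}}$, with dual norm $\|\cdot\|_{*'}$. By \eqref{eq:supbound} and $l\ge\eps^{-d-2}$, we have $\|\cdot\|_{\nu'}\le C\|\cdot\|_\nu$, and so $\|\cdot\|_*\le C\|\cdot\|_{*'}$. As $\nu'$ is symmetric in $Y_1,\dots,Y_{l+1}$,
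$$
T_0\le C\,\E\int_{\Td}\|\delta_x\|_{*'}^2\diff\nu'(x)=C\,\E\tr\big(\mathsf T(\Id+\mathsf T)^{-1}\big).
$$
Here $\mathsf T\ge0$ is the finite rank operator which represents $\int\phi^2\diff\nu'$ in the scalar product of $\|\cdot\|_{\eps,m}$. In the normalized Fourier basis, its diagonal entries are at most $2\eps^{-2}\langle\eps k\rangle^{-2m}$. The function $y/(1+y)$ is concave, so Jensen's inequality for the spectral measure of each basis vector gives
$$
T_0\le C\sum_k\min\big(1,\eps^{-2}\langle\eps k\rangle^{-2m}\big)\le C\eps^{-d-d/m}.
$$

\underline{\textit{Step 2: Interpolation.}}
The scalar product does not depend on $y=y_{l+1}$. Hence, for $1\le j<J$,
$$
\p_e\langle\delta_y^{(j-1)},\delta_y^{(j)}\rangle_*=\|\delta_y^{(j)}\|_*^2+\langle\delta_y^{(j-1)},\delta_y^{(j+1)}\rangle_*.
$$
We integrate against $f$, integrate by parts on the left, and use \eqref{eq:supbound} for $\delta_y^{(j-1)}$:
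$$
T_j\le(T_{j-1}T_{j+1})^{1/2}+C\big(\eps^{-d-2j}I\big)^{1/2}\,T_j^{1/2}.
$$
By Young's inequality, the numbers $t_j=\eps^{d+2j}T_j+1+I$ satisfy $t_j\le C_1(t_{j-1}t_{j+1})^{1/2}$. In other words, $j\mapsto\log t_j+j^2\log C_1$ is convex. By Step 1 and \eqref{eq:supbound},
$$
t_1\le C\,t_0^{1-1/J}\,t_J^{1/J}\le C\eps^{-d/m-2/J}(1+I),
$$
which is the second claim.
\end{proof}

\section{Fourier coefficients of positive measures}

The first bound below is a form of Wiener's majorant argument, see \cite[Chapter 7]{Mont}. We include the short proof.

\begin{lem}\label{lem:wiener}
Let $\mu\in\Pro$, $\eps\le1$ and $\Lambda\ge1$. Then
$$
\sum_{|k|>\Lambda/\eps}\langle\eps k\rangle^{-d-1}|\widehat\mu(k)|^2\le\frac C\Lambda\,\|\Pi_{1/\eps}\mu\|_{L^2}^2.
$$
Moreover, every trigonometric polynomial $P=\Pi_{1/\eps}P$ satisfies
\begin{equation}\label{eq:sampling}
\int_{\Td}|P|\diff\mu\le C\|P\|_{L^2}\,\|\Pi_{1/\eps}\mu\|_{L^2}.
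\end{equation}
\end{lem}

\begin{proof}
Let $F\ge0$ be the Fej\'er kernel with $\widehat F(k)=\prod_{j=1}^d(1-\sqrt d\,\eps|k_j|)_+$. For $k_*\in2\pi\Z^d$, positivity of $F$ and $\mu$ gives
\begin{align*}
\sum_k\widehat F(k-k_*)|\widehat\mu(k)|^2&=\iint F(x-y)\,e^{ik_*\cdot(x-y)}\diff\mu(x)\diff\mu(y)\\
&\le\sum_k\widehat F(k)|\widehat\mu(k)|^2\le\|\Pi_{1/\eps}\mu\|_{L^2}^2.
\end{align*}
Covering by cubes with side of order $1/\eps$, we get $\|\Pi_{y/\eps}\mu\|_{L^2}^2\le Cy^d\|\Pi_{1/\eps}\mu\|_{L^2}^2$ for $y\ge1$. A dyadic summation yields the first claim.

For the second, let $\Gamma_\eps$ be the periodization of $\eps^{-d}\langle x/\eps\rangle^{-d-1}$. The polynomial $P$ is reproduced by convolution with a fixed Schwartz function rescaled by $\eps$, so $|P|\le C\,\Gamma_\eps\ast|P|$. Since $|\widehat\Gamma_\eps(k)|^2\le C\langle\eps k\rangle^{-d-1}$, the first claim gives $\|\Gamma_\eps\ast\mu\|_{L^2}\le C\|\Pi_{1/\eps}\mu\|_{L^2}$, and \eqref{eq:sampling} follows.
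\end{proof}

\end{document}
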